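# ATTAINING THE INFORMATION BOUNDS FOR COX REGRESSION WITH MISSING COVARIATES

Claude

*Autonomous unpublished manuscript*

Nan, Emond and Wellner [*Ann. Statist.* **32** (2004) 723–753] found the information bound for Cox regression when covariates are sampled with a known probability that is bounded away from zero. We show that one explicit estimator attains this bound at every distribution for which the regressors have second moments and the bound is finite. The covariates may have any dimension, censoring may depend arbitrarily on the missing covariates, and no smoothness is assumed. We then find the smallest local asymptotic minimax risk over all sampling schemes with a given budget, including sequential ones, and attain it in the same generality. Examples show that the hypotheses on the sampling probability $\pi$ are needed. No finite moment of $1/\pi$ can replace the lower bound on $\pi$, and if $\pi$ is unknown, no rate of convergence holds throughout the model.

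## 1. Introduction

In a two-phase cohort study, expensive covariates are measured only on a subsample. Building on Robins, Rotnitzky and Zhao (1994) (hereafter RRZ), Nan, Emond and Wellner (2004) (hereafter NEW) characterized the efficient score for the Cox regression parameter in such studies. Their Proposition 3.3 assumes that the sampling probability $\pi$ is known and bounded away from zero. It leaves the distributions of the covariates and of the censoring time unspecified.

That result is a lower bound, and semiparametric lower bounds need not be attainable [Ritov and Bickel (1990)]. Here the efficient score depends on the censoring hazard, an unknown function of time and of all the covariates. NEW left efficient estimation and optimal design open, as their further problems 2 and 3.

Several partial solutions are available. Nan (2004) constructed efficient estimators for case-cohort studies with discrete covariates. The likelihood methods of Chen and Little (1999), Zeng and Lin (2014) and Tao, Zeng and Lin (2017) allow continuous covariates. They restrict the dependence of censoring on the missing covariates, and they require a model or smoothness conditions for the covariate distribution. The estimators of Chen (2009) aim at efficiency under a correct working model. Weighted estimators [Kulich and Lin (2004), Breslow and Wellner (2007)] avoid these restrictions but are generally inefficient.

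On the design side, Tao, Zeng and Lin (2020) optimize the information when the expensive covariates have small effects, and Wang, Wang and Miao (2023) treat nonparametric full data models. Armstrong (2022) proves bounds over sequential designs for treatment effects and similar means; see also Li and Simchi-Levi (2026).

We answer three questions.

1. *Is the bound of NEW attained throughout their model?* Yes (Theorem 3.1). The estimator involves no smoothing and no integral equation.
2. *What is the best precision for a given budget, and can it be reached without prior knowledge?* It is the minimum of the information bound over sampling probabilities, and a two-wave procedure reaches it at every distribution (Theorem 4.1).
3. *Can the hypotheses on $\pi$ be dropped?* No. Positivity together with any one finite moment of $1/\pi$ is insufficient, and so is a lower bound on an unknown $\pi$ (Theorem 5.1).

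The main step is Proposition 3.1. It gives a countable family of bounded pairwise estimating functions that involve no nuisance parameter and whose projections span the orthocomplement of the nuisance tangent space.

Several of the surrounding ideas are borrowed. Pairwise comparisons were used to remove nuisance parameters by Liang and Qin (2000). Efficiency through many moment conditions goes back to Chamberlain (1987) and Newey (1988), and regularized weighting to Carrasco and Florens (2000). Pilot-based designs appear in Hahn, Hirano and Karlan (2011). Our examples use mixtures as in Ritov and Bickel (1990) and Robins and Ritov (1997), with a category argument in the tradition of Le Cam and Schwartz (1960).

## 2. The model and its information bound

Let $T<\infty$ be a failure time, $C\in[0,\infty]$ a censoring time and $Z\in\mathbb R^p$ a covariate vector. The regressors are a known measurable function $\xi=\xi(Z)\in\mathbb R^d$. Given $(C,Z)$, the hazard of $T$ is $r\lambda(t)$, where $r=\exp(\theta^T\xi)$. The baseline hazard $\lambda$, with integral $\Lambda$, and the law of $(C,Z)$ are arbitrary. The full data are $U^0=(Y,\Delta,Z)\sim Q$, where $Y=T\wedge C$ and $\Delta=1(T\le C)$.

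Phase one records a known Euclidean-valued function $S$ of $U^0$. Phase two records $U^0$ if $R=1$, where $P(R=1\mid U^0)=\pi(S)$. We call $\pi$ the design, and write $U=(S,R,RU^0)\sim P$. The main model of NEW has $\xi=Z=(X,V)$ and $S=(Y,\Delta,V)$. Other choices of $\xi$ and $S$ give all the models in their Section 3.3.

Let $\mathcal Q$ consist of all such $Q$ for which $E|\xi|^2<\infty$ and the full data information
$$I_0=E\big[\Delta\{\xi-E(\xi\mid Y,\Delta=1)\}^{\otimes2}\big]$$
is nonsingular. For members of $\mathcal Q$, the notation $Q_n\to Q$ means convergence in total variation together with $\theta_n\to\theta$.

### 2.1. Tangent spaces

Let $W_1$ be the subdistribution of $(Y,Z)$ on $\{\Delta=1\}$, so that
$$\int u\,dW_1=E[\Delta u(Y,Z)]=\int E[1(Y\ge t)\,r\,u(t,Z)]\,d\Lambda(t).\tag{2.1}$$
The martingale integral
$$\mathbf Du=\Delta u(Y,Z)-r\int_0^Yu(t,Z)\,d\Lambda(t)$$
is an isometry from $L_2(W_1)$ into $L_2^0(Q)$ (NEW, Lemma 3.2), and $E(\mathbf Du\mid C,Z)=0$. Put
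$$\mathcal U=\{u\in L_2(W_1):E(u\mid Y,\Delta=1)=0\}.$$

Let $a(t)$ and $b(C,Z)$ be bounded vector functions with $Eb=0$. For small $\tau=(\tau_1,\tau_2,\tau_3)$, consider the submodel with parameters
$$\theta+\tau_1,\qquad \lambda e^{\tau_2^Ta},\qquad (1+\tau_3^Tb)\cdot\text{law of }(C,Z).\tag{2.2}$$
Its members are equivalent to $Q$ and belong to $\mathcal Q$. The root density of $(T,C,Z)$ is continuously differentiable in $\tau$, and its Fisher information is continuous because $E|\xi|^2<\infty$. It is therefore differentiable in quadratic mean [van der Vaart (1998), Lemma 7.6], with an $L_2$-continuous derivative. Differentiability passes to any statistic, whose score is a conditional expectation [Bickel, Klaassen, Ritov and Wellner (1993), Proposition A.5.5].

Thus the full data score for $\theta$ is $\dot l=\mathbf D\xi$. The nuisance tangent space $\dot{\mathcal Q}_\eta$ is the closed span of the functions $\mathbf Da$ and $E(b\mid U^0)$. The next lemma is Proposition 3.2 of NEW. We include a proof because $C$ need not have a density.

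**LEMMA 2.1.** $\dot{\mathcal Q}_\eta^\perp=\mathbf D\mathcal U$.

PROOF. The properties of $\mathbf D$ give $\mathbf D\mathcal U\subset\dot{\mathcal Q}_\eta^\perp$. Conversely, let $\zeta\in\dot{\mathcal Q}_\eta^\perp$. Then $E(\zeta\mid C,Z)=0$. With $F(\cdot|z)$ the conditional distribution function of $T$, set
$$\mu(t,z)=-\frac1{1-F(t|z)}\int_0^t\zeta(s,1,z)\,dF(s|z).$$
For $t\le c$ with $F(t|z)<1$, this equals $E(\zeta\mid T>t,C=c,Z=z)$. Hence $\zeta=\mu(Y,Z)$ on $\{\Delta=0\}$. Hardy's inequality, applied given $(C,Z)$, yields $\int\mu^2dW_1\le4E\zeta^2$.

The function $u=\zeta(\cdot,1,\cdot)-\mu$ is therefore in $L_2(W_1)$. Differentiation gives $d\mu=-ur\,d\Lambda$, so $\zeta=\mathbf Du$. Orthogonality to every $\mathbf Da$ gives $u\in\mathcal U$. □

### 2.2. The information for an arbitrary design

The score operator $\mathbf Aa=Ra+(1-R)E(a\mid S)$ satisfies
$$\|\mathbf Aa\|^2=E[E(a\mid S)^2]+E[\pi\operatorname{Var}(a\mid S)].$$
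Let $\dot{\mathcal P}_\eta$ be the closure of $\mathbf A\dot{\mathcal Q}_\eta$. The efficient score $l^*$ is the projection of $\mathbf A\dot l$ on $\dot{\mathcal P}_\eta^\perp$, and the information $I(\pi)=I(\pi;Q)=E(l^{*\otimes2})$ satisfies
$$c^TI(\pi)c=\inf_{a\in\dot{\mathcal Q}_\eta}\|\mathbf A(c^T\dot l-a)\|^2.\tag{2.3}$$
It follows that $I(\pi_1)\ge\sigma I(\pi_2)$ whenever $\pi_1\ge\sigma\pi_2$ and $0<\sigma\le1$. For $\pi\ge\sigma$, the function $l^*$ is the efficient score of NEW, and $\sigma I_0\le I(\pi)\le I_0$. Nonsingularity of $I_0$ then says exactly that their bound is finite.

The following description is essentially that of RRZ. We use the conventions $0/0=0$ and $\infty\cdot0=0$.

**LEMMA 2.2.** *For any design, $\dot{\mathcal P}_\eta^\perp$ consists of the square-integrable functions*
$$b=\frac R\pi\zeta-\Big(\frac R\pi-1\Big)b_0(S)$$
*with $\zeta\in\mathbf D\mathcal U$ and $\zeta=b_0(S)$ on $\{\pi=0\}$. Moreover,*
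$$c^TI(\pi)c=\max_{\zeta\in\mathbf D\mathcal U}\Big\{2E(\zeta\,c^T\dot l)-E\zeta^2-E\big[(\pi^{-1}-1)\operatorname{Var}(\zeta\mid S)\big]\Big\}.\tag{2.4}$$

PROOF. Any $b=Rb_1(U^0)+(1-R)b_0(S)$ has the displayed form with $\zeta=E(b\mid U^0)$. Since $E(b\,\mathbf Aa)=E(\zeta a)$, Lemma 2.1 gives the first assertion.

Next, $c^TI(\pi)c$ is the maximum of $2E(b\,c^T\mathbf A\dot l)-Eb^2$ over $\dot{\mathcal P}_\eta^\perp$. We have $Eb^2=E\zeta^2+E[(\pi^{-1}-1)(\zeta-b_0)^2]$, which is smallest for $b_0=E(\zeta\mid S)$. □

## 3. An estimator that is efficient throughout the model

### 3.1. The estimator

Put $w=(1+|\xi|)^{-3}$, and mark the variables of a second subject with a tilde. For a function $f(t,z)$ and $\vartheta\in\mathbb R^d$, define
$$h_f(U^0,\tilde U^0;\vartheta)=\Delta\,1(\tilde Y\ge Y)\,w\tilde w\,\frac{f(Y,Z)-f(Y,\tilde Z)}{1+\exp\{\vartheta^T(\xi-\tilde\xi)\}}.\tag{3.1}$$
Let $f_1,\dots,f_d$ be the components of $\xi$. Let $f_{d+1},f_{d+2},\dots$ list the indicators of lower orthants with rational corners in $\mathbb R^{1+p}$, and let $\psi_1,\psi_2,\dots$ be the analogous list for $S$. Such indicators span a dense subspace of $L_2$ for every finite Borel measure. Each $h_{f_j}$ is bounded by 1, as are its partial derivatives in $\vartheta$ of orders one and two.

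Choose integers $m=m_n\to\infty$ with $m\ge d$ and $\log m/\log n\to0$. Write
$$h=(h_{f_1},\dots,h_{f_m})^T,\qquad\psi=(\psi_1,\dots,\psi_m)^T,$$
and put $h_{ij}(\vartheta)=h(U_i^0,U_j^0;\vartheta)$ and $\pi_i=\pi(S_i)$. From $n$ independent observations form
$$G(\vartheta)=\begin{pmatrix}\dfrac1{n(n-1)}\displaystyle\sum_{i\ne j}\frac{R_iR_j}{\pi_i\pi_j}h_{ij}(\vartheta)\\[3mm] \dfrac1n\displaystyle\sum_i\Big(\frac{R_i}{\pi_i}-1\Big)\psi(S_i)\end{pmatrix}.$$
The first $d$ components are the gradient of a concave function. Let $\bar\theta$ be their unique zero, or $0$ if there is no unique zero. Define
$$\hat\zeta_i=\frac1{n-1}\sum_{j\ne i}\frac{R_j}{\pi_j}\{h_{ij}(\bar\theta)+h_{ji}(\bar\theta)\},\qquad \hat g_i=\begin{pmatrix}(R_i/\pi_i)\hat\zeta_i\\ (R_i/\pi_i-1)\psi(S_i)\end{pmatrix},$$
$$\hat\Sigma=\frac1n\sum_i\hat g_i^{\otimes2},\qquad\hat\Omega=(\hat\Sigma+m^{-1}\mathrm{Id})^{-1},\qquad\hat\Gamma=-\partial_\vartheta G(\bar\theta),\qquad\hat I=\hat\Gamma^T\hat\Omega\hat\Gamma.$$
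The value $\hat\zeta_i$ is needed only when $R_i=1$. The estimator is
$$\hat\theta=\bar\theta+\hat I^{-1}\hat\Gamma^T\hat\Omega\,G(\bar\theta),\tag{3.2}$$
with $\hat\theta=\bar\theta$ if $\hat I$ is singular.

**THEOREM 3.1.** *Let $\pi$ be known and bounded away from zero. For every $Q\in\mathcal Q$,*
$$\sqrt n(\hat\theta-\theta)=\frac1{\sqrt n}\sum_{i=1}^nI(\pi)^{-1}l^*(U_i)+o_P(1),\qquad\hat I=I(\pi)+o_P(1).$$
*In particular, $\hat\theta$ is regular and asymptotically efficient.*

The proof uses two propositions and a lemma.

### 3.2. Completeness of the pairwise estimating functions

For independent $U^0,\tilde U^0\sim Q$, let
$$\zeta_j(U^0)=E\big[h_{f_j}(U^0,\tilde U^0;\theta)+h_{f_j}(\tilde U^0,U^0;\theta)\mid U^0\big].$$

**PROPOSITION 3.1.** *Let $Q\in\mathcal Q$.*

(i) *At $\vartheta=\theta$ we have $Eh_{f_j}=0$ and $-E\,\partial_\vartheta h_{f_j}=E(\zeta_j\dot l^T)$.*

(ii) *The closed span of $\zeta_1,\zeta_2,\dots$ is $\dot{\mathcal Q}_\eta^\perp$.*

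(iii) *The matrix with rows $E(\zeta_j\dot l^T)$, $j\le d$, is positive definite.*

PROOF. Define a measure $\nu$ by
$$\int\phi\,d\nu=\int E\Big[1(Y\wedge\tilde Y\ge t)\,w\tilde w\,\frac{r\tilde r}{r+\tilde r}\,\phi(t,Z,\tilde Z)\Big]d\Lambda(t).$$
It is symmetric in $(z,\tilde z)$, and its $(t,z)$ marginal is at most $W_1$. With $\tilde f=f(t,\tilde z)$, it follows that
$$\mathcal E(f,u)=\frac12\int(f-\tilde f)(u-\tilde u)\,d\nu$$
is a bounded symmetric form on $L_2(W_1)$.

At each $t$, the measure on $(z,\tilde z)$ in the definition of $\nu$ is equivalent to the product of two copies of $Q(Y\ge t,Z\in\cdot\,)$. Hence
$$\mathcal E(u,u)=0\quad\text{only if $u$ is $W_1$-a.e. a function of $t$ alone.}\tag{3.3}$$

For $f=f_j$ put
$$u_f(t,z)=E\Big[1(\tilde Y\ge t)\,w(z)\tilde w\,\frac{\tilde r}{r(z)+\tilde r}\{f(t,z)-f(t,\tilde Z)\}\Big].$$
The first term of $\zeta_j$ is $\Delta u_f(Y,Z)$. Applying (2.1) to the second subject shows that the second term is $-r\int_0^Yu_f(t,Z)\,d\Lambda(t)$. Thus $\zeta_j=\mathbf Du_f$. By (2.1) and symmetry,
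$$\int u_fu\,dW_1=\int(f-\tilde f)u\,d\nu=\mathcal E(f,u).\tag{3.4}$$
Taking $u$ to be a function of $t$ gives $u_f\in\mathcal U$ and $Eh_f=\int u_f\,dW_1=0$. Differentiating (3.1) and using symmetry again,
$$-E\,\partial_\vartheta h_f=\int(f-\tilde f)(\xi-\tilde\xi)^T\frac r{r+\tilde r}\,d\nu=\mathcal E(f,\xi^T)=E(\zeta_j\dot l^T).$$
This proves (i).

Suppose $u\in\mathcal U$ is orthogonal to every $u_{f_j}$. By (3.4) and the density of the span of the $f_j$, we have $\mathcal E(u,u)=0$. Then (3.3) and the definition of $\mathcal U$ give $u=0$. With Lemma 2.1, this proves (ii).

The matrix in (iii) is $\mathcal E(\xi,\xi^T)$. It is positive definite by (3.3), because $I_0$ is nonsingular. □

For a design bounded away from zero, define the population quantities
$$g=\begin{pmatrix}(R/\pi)(\zeta_1,\dots,\zeta_m)^T\\(R/\pi-1)\psi(S)\end{pmatrix},\qquad\Sigma=Eg^{\otimes2},\qquad\Gamma=-E\,\partial_\vartheta G(\theta),$$
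$$\Omega=(\Sigma+m^{-1}\mathrm{Id})^{-1},\qquad I_m=I_m(\pi;Q)=\Gamma^T\Omega\Gamma,\qquad\varphi_m=I_m^{-1}\Gamma^T\Omega g.$$

**LEMMA 3.1.** *As $m\to\infty$, $I_m(\pi;Q)$ increases to $I(\pi;Q)$. For every $m$,*
$$E(\varphi_ml^{*T})=\mathrm{Id},\qquad I(\pi)^{-1}\le\operatorname{Var}\varphi_m\le I_m^{-1}.\tag{3.5}$$

PROOF. By Lemma 2.2 and Proposition 3.1, the components of $g$ lie in $\dot{\mathcal P}_\eta^\perp$, and
$$E(gl^{*T})=E[E(g\mid U^0)\dot l^T]=\Gamma.$$
This gives the identity in (3.5). The two inequalities follow from Cauchy–Schwarz and from $\Sigma\le\Omega^{-1}$. Also,
$$c^TI_mc=\max_v\{2v^T\Gamma c-v^T\Omega^{-1}v\}=c^TI(\pi)c-\min_v\Big\{\|c^Tl^*-v^Tg\|^2+\frac{|v|^2}m\Big\}.$$
The minimum decreases with $m$.

Write $c^Tl^*$ in the form of Lemma 2.2. Since $1/\pi$ is bounded, both terms are square integrable. Approximate $\zeta$ in $L_2(Q)$ by combinations of the $\zeta_j$, and $b_0$ in $L_2((\pi^{-1}-1)\,dQ)$ by combinations of the $\psi_j$. This shows that the minimum tends to zero. □

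### 3.3. A uniform expansion

Write $O^*(n^{-\beta})$ for a term that is $O_P(m^kn^{-\beta})$ for some fixed $k$. Such a term is $o_P(n^{-\beta+\varepsilon})$ for every $\varepsilon>0$.

**PROPOSITION 3.2.** *Let $Q_n\to Q$, and let $\pi_n\ge1/m$ be arbitrary designs. With population quantities computed under $(Q_n,\pi_n)$,*
$$\hat\theta-\theta_n=\frac1n\sum_i\varphi_m(U_i)+O^*(n^{-1}),\qquad\hat I=I_m+O^*(n^{-1/2}).$$
*Both $\sup|\varphi_m|$ and $\|I_m^{-1}\|$ are bounded by a constant times a fixed power of $m$.*

PROOF. The entries of the weighted kernels and of their first two derivatives are at most $m^2$. The Hoeffding decomposition and Proposition 3.1(i) give
$$G(\theta_n)=\frac1n\sum_ig(U_i)+O^*(n^{-1})=O^*(n^{-1/2}),\qquad-\partial_\vartheta G(\theta_n)=\Gamma+O^*(n^{-1/2}).$$

The top $d\times d$ block of $\Gamma$ converges to the positive definite matrix of Proposition 3.1(iii). So there is $c>0$ such that, with probability tending to one, the concave function defining $\bar\theta$ has Hessian at most $-c\,\mathrm{Id}$ within distance $n^{-1/4}$ of $\theta_n$. Its gradient at $\theta_n$ is $O^*(n^{-1/2})$. Therefore it has a unique maximizer, and
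$$\bar\theta-\theta_n=O^*(n^{-1/2}),\qquad\hat\Gamma-\Gamma=O^*(n^{-1/2}).$$

Suppose $\bar\theta$ is replaced by $\theta_n$ in $\hat\zeta_i$. Given $U_i^0$, its $j$th coordinate then has mean $\zeta_j(U_i^0)$ and variance at most $4m/(n-1)$. The replacement changes each coordinate by $O(m|\bar\theta-\theta_n|)$. Hence $n^{-1}\sum_i|\hat g_i-g(U_i)|^2=O^*(n^{-1})$, and $\hat\Sigma-\Sigma=O^*(n^{-1/2})$.

We have $\|\Omega\|\le m$, $\|\hat\Omega\|\le m$ and $\|\Sigma\|\le8m^2$. The last bound gives $I_m\ge\Gamma^T\Gamma/(9m^2)$, which proves the final assertion. The identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ now yields
$$\hat I-I_m=O^*(n^{-1/2}),\qquad\hat I^{-1}\hat\Gamma^T\hat\Omega-I_m^{-1}\Gamma^T\Omega=O^*(n^{-1/2}).$$
Finally, substitute $G(\bar\theta)=G(\theta_n)-\hat\Gamma(\bar\theta-\theta_n)+O^*(n^{-1})$ in (3.2). □

PROOF OF THEOREM 3.1. For large $n$ we have $\pi\ge1/m$, so Proposition 3.2 applies. By Lemma 3.1, $I_m\to I(\pi)$ and
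$$\operatorname{Var}\{\varphi_m-I(\pi)^{-1}l^*\}\le I_m^{-1}-I(\pi)^{-1}\to0.$$
This proves both expansions. Regularity and efficiency follow from van der Vaart [(1998), Lemma 25.23]. □

## 4. Optimal sampling

Fix a budget $\rho\in(0,1]$. A *scheme* selects a subset $\mathcal A$ of the $n$ subjects for phase two, using an independent randomizer $\omega$. We require two properties:

- For every set $A$, the event $\{\mathcal A=A\}$ is determined by $\omega$, $S_1,\dots,S_n$ and $(U_i^0)_{i\in A}$.
- Under every $Q$, $E|\mathcal A|\le\rho n$.

The observed data are $\omega$, $\mathcal A$, all the $S_i$ and $(U_i^0)_{i\in\mathcal A}$. Subject to the budget, this covers stratified sampling without replacement, nested case-control sampling, and any rule that chooses the next subject from the measurements made so far.

Let $L$ be a matrix with $d$ columns, so that $L\theta$ is the target. Put
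$$V(\pi)=\operatorname{tr}\{LI(\pi)^{-1}L^T\},\qquad V^*=V^*(Q)=\inf\{V(\pi):0\le\pi\le1,\ E\pi(S)\le\rho\}.$$
For singular $I$, interpret $c^TI^{-1}c$ as $\sup_t(2c^Tt-t^TIt)$. The constant design $\rho$ shows that $V^*<\infty$.

Let $\Pi_m$ be the finite set of designs that are functions of $\psi_1,\dots,\psi_{\lfloor\log_2m\rfloor}$ and take values in $\{1/m,2/m,\dots,1\}$. They are constant on the cells of a partition with at most $m$ cells. The *two-wave procedure* is as follows.

1. Measure the first $n_0=\lceil\sqrt n\rceil$ subjects. From this pilot compute $\hat\zeta_i$ and $\hat\Gamma$, using the design $1$. For $\pi\in\Pi_m$, define $\hat I(\pi)$ as in Section 3.1, with $\hat\Sigma$ replaced by
$$\hat\Sigma_\pi=\frac1{n_0}\sum_{i\le n_0}\left\{\binom{\hat\zeta_i}0^{\otimes2}+\Big(\frac1{\pi(S_i)}-1\Big)\binom{\hat\zeta_i}{\psi(S_i)}^{\otimes2}\right\}.$$
2. Let $\hat\pi$ minimize $\operatorname{tr}\{L\hat I(\pi)^{-1}L^T\}$ among those $\pi\in\Pi_m$ whose pilot average is at most $\rho-1/m$.
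3. Sample the other subjects independently with design $\hat\pi$, and compute (3.2) from these $n-n_0$ subjects.

If a step is undefined, or a further measurement would make $|\mathcal A|>\rho n$, stop and put $\hat\theta=0$.

**THEOREM 4.1.** *Let $Q\in\mathcal Q$. The infimum $V^*$ is attained, and the following hold.*

(i) *For any schemes, any estimators $T_n$ and any $\varepsilon>0$, there are $M<\infty$ and $Q_n\to Q$ such that*
$$\liminf_nE_{Q_n}\big[n|L(T_n-\theta_n)|^2\wedge M\big]\ge V^*-\varepsilon.$$

(ii) *For the two-wave procedure, every $M<\infty$ and every $Q_n\to Q$,*
$$\limsup_nE_{Q_n}\big[n|L(\hat\theta-\theta_n)|^2\wedge M\big]\le V^*.$$
*If $L$ has one row, then $\sqrt nL(\hat\theta-\theta)\to_dN(0,V^*)$ under $Q$.*

For a submodel (2.2) with full data score $\dot l_\tau$, write
$$J_\tau(\pi)=E_\tau\big[E_\tau(\dot l_\tau\mid S)^{\otimes2}+\pi\operatorname{Var}_\tau(\dot l_\tau\mid S)\big].$$

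**LEMMA 4.1.** *Under any scheme, the Fisher information for $\tau$ is $nJ_\tau(\bar\pi)$, for a design $\bar\pi$ depending on $\tau$ with $E_\tau\bar\pi\le\rho$. Moreover, $J_\tau(\pi)\to J_0(\pi)$ uniformly in $\pi$ as $\tau\to0$.*

PROOF. Put $R_i=1(i\in\mathcal A)$ and $e_i=\dot l_\tau(U_i^0)-E_\tau(\dot l_\tau\mid S_i)$. Let $\mathcal G_i$ be generated by $\omega$, $S_i$ and $(U_j^0)_{j\ne i}$, so that $E_\tau(e_i\mid\mathcal G_i)=0$. By the definition of a scheme, $(1-R_i)H$ is $\mathcal G_i$-measurable for every function $H$ of the observed data. Hence the observed score is
$$\sum_iE_\tau(\dot l_\tau\mid S_i)+\sum_iR_ie_i.$$
The two sums are uncorrelated, since $R_i$ is $\mathcal G_i$-measurable. For $i\ne j$, each term on the right of
$$R_iR_j=1-(1-R_i)-(1-R_j)+(1-R_i)(1-R_j)$$
is measurable for $\mathcal G_i$ or for $\mathcal G_j$. Thus $E_\tau(R_iR_je_ie_j^T)=0$. Finally, $E_\tau(R_ie_i^{\otimes2})=E_\tau[R_i\operatorname{Var}_\tau(\dot l_\tau\mid S_i)]$. The first assertion follows with $\bar\pi(s)=n^{-1}\sum_iP_\tau(R_i=1\mid S_i=s)$.

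Let $q_\tau$ and $s_\tau$ be the likelihood ratio and score of $(T,C,Z)$. By Section 2.1, the functions $q_\tau$, $s_\tau q_\tau$ and $|s_\tau|^2q_\tau$ are $L_1$-continuous in $\tau$. For any $\sigma$-field $\mathcal G$, the matrix
$$E(s_\tau q_\tau\mid\mathcal G)^{\otimes2}\big/E(q_\tau\mid\mathcal G)$$
converges in probability as $\tau\to0$, and its norm is at most $E(|s_\tau|^2q_\tau\mid\mathcal G)$. So it converges in $L_1$. Now $J_\tau(\pi)$ is the expectation of $\pi$ times this matrix for $\mathcal G=\sigma(U^0)$, plus $1-\pi$ times this matrix for $\mathcal G=\sigma(S)$. The uniform convergence follows. □

PROOF OF THEOREM 4.1. (i) Choose nested submodels (2.2), indexed by $k$, whose nuisance scores together span a dense subspace of $\dot{\mathcal Q}_\eta$. For the $k$th submodel put $\bar L=(L,0)$ and
$$V_k(\pi)=\operatorname{tr}\big[\bar L\{J_0(\pi)+k^{-1}\mathrm{Id}\}^{-1}\bar L^T\big].$$
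A row $c^T$ of $L$ contributes $\sup_\tau\{2c^T\tau_1-\tau^TJ_0(\pi)\tau-|\tau|^2/k\}$. So (2.3) gives $V_k\uparrow V$.

The set $\mathcal D=\{0\le\pi\le1:E\pi\le\rho\}$ is convex and weak-star compact, and each $V_k$ is weak-star continuous. Hence $V$ attains its infimum on $\mathcal D$, and $\min_{\mathcal D}V_k\uparrow V^*$. Fix $k$ with $\min_{\mathcal D}V_k>V^*-\varepsilon$.

We use the van Trees inequality in the following form [Gassiat and Stoltz (2024)]. Suppose a dominated model on an open cube is differentiable in quadratic mean, with bounded information $\mathcal I(\tau)$. Suppose a prior $\mu$ has a smooth density that vanishes on the boundary and has finite information $\mathcal J$. Then any bounded estimator of $\bar L\tau$ has Bayes quadratic risk at least
$$\operatorname{tr}\Big\{\bar L\Big(\mathcal J+\int\mathcal I\,d\mu\Big)^{-1}\bar L^T\Big\}.$$

Take such a prior on a centered cube large enough that $\mathcal J\le k^{-1}\mathrm{Id}$, and shrink it by the factor $n^{-1/2}$. By Lemma 4.1, $\mathcal I(\tau)/n$ is within $o(1)$ of the convex set $J_0(\mathcal D)$, uniformly on the shrunken cube. Here we use that $E\bar\pi\le\rho+o(1)$, so that multiplying $\bar\pi$ by $1-o(1)$ puts it in $\mathcal D$. The prior average of $\mathcal I(\tau)/n$ is then also within $o(1)$ of $J_0(\mathcal D)$. Thus $n$ times the Bayes risk is at least $\min_{\mathcal D}V_k-o(1)$.

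Apply this to the projection of $L(T_n-\theta)$ on the image of the shrunken cube under $\bar L$. Projection does not increase the error, and it makes $n$ times the squared error at most a constant $M$. Choosing $\tau_n$ whose risk is at least the Bayes risk gives the required $Q_n$.

(ii) With the true $\zeta_j$ in place of their estimates, $\hat\Sigma_\pi$ is unbiased for the matrix $\Sigma$ belonging to $\pi$. It is a combination of averages over at most $m$ cells, with coefficients at most $m$. The proof of Proposition 3.2 therefore gives
$$\max_{\pi\in\Pi_m}\big\|\hat I(\pi)^{-1}-I_m(\pi;Q_n)^{-1}\big\|=O^*(n^{-1/4}).\tag{4.1}$$
Likewise, the pilot averages of all $\pi\in\Pi_m$ are within $O^*(n^{-1/4})$ of their means. The number of measurements requested is thus at most $\rho n-n/m+O^*(n^{3/4})$. Early stopping has probability tending to zero.

Let $\pi^*$ attain $V^*$, and put $\pi^\delta=(1-\delta)\pi^*+\delta\rho/2$ for $0<\delta<1$. Then $E\pi^\delta<\rho$ and $V(\pi^\delta)\le V^*/(1-\delta)$. Obtain $\pi^{(m)}\in\Pi_m$ by averaging $\pi^\delta$ over cells under $Q$ and rounding up, with value 1 on null cells. By martingale convergence, $\pi^{(m)}\to\pi^\delta$ almost surely under $Q$. Also $\pi^{(m)}\ge\delta\rho/2$, and $\pi^{(m)}$ satisfies the pilot constraint with probability tending to one.

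For fixed $k$, (4.1) and the monotonicity in Lemma 3.1 give
$$\begin{aligned}\operatorname{tr}\{LI_m(\hat\pi;Q_n)^{-1}L^T\}&\le\operatorname{tr}\{LI_k(\pi^{(m)};Q_n)^{-1}L^T\}+o_P(1)\\&=\operatorname{tr}\{LI_k(\pi^\delta;Q)^{-1}L^T\}+o_P(1).\end{aligned}$$
The last step holds because the finitely many kernels involved are bounded and Lipschitz in $\vartheta$, as are their derivatives. Letting $k\to\infty$ and then $\delta\to0$ shows that the left side is at most $V^*+o_P(1)$.

Proposition 3.2 holds for every sequence of designs at least $1/m$, so its remainder is $o_P(n^{-1/2})$ uniformly over them. Apply it conditionally on the pilot. By (3.5), the leading term of $\sqrt nL(\hat\theta-\theta_n)$ has conditional second moment at most $V^*+o_P(1)$. The loss is bounded and Lipschitz, so the risk bound follows.

Under fixed $Q$, we have $\hat\pi\in\mathcal D$ with probability tending to one. The lower bound in (3.5) then shows that the conditional variance tends to $V^*$. The summands are bounded by a power of $m$, so Lindeberg's theorem gives the normal limit. □

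## 5. Examples in which the bound cannot be attained

The information (2.3) is defined for every design, and it is unchanged when $\pi$ is unknown (RRZ). One might therefore expect Theorem 3.1 to hold without the hypotheses on $\pi$. This fails even for one binary covariate.

**THEOREM 5.1.** *Let $Z=\xi=X\in\{0,1\}$ and $S=(Y,\Delta)$.*

(i) *There is a known design $\pi>0$ with the following property. For every $\alpha<\infty$ and every sequence of estimators $T_n$, there is $Q\in\mathcal Q$ with $E\pi^{-\alpha}<\infty$ and $I(\pi)>0$ under which $\sqrt n(T_n-\theta)$ does not converge in law to $N(0,1/I(\pi))$.*

(ii) *There is a known design $\pi>0$ with the following property. For every $T_n$, there is $Q\in\mathcal Q$ with $I(\pi)=I_0$ and $E\pi^{-\alpha}<\infty$ for all $\alpha<1$, under which $\sqrt n(T_n-\theta)$ is not tight.*

(iii) *Suppose $\pi$ is known only to satisfy $\pi\ge1/2$. For every $T_n$ and every $r_n\to\infty$, there are $Q\in\mathcal Q$ and $\pi\ge1/2$ under which $r_n(T_n-\theta)$ is not tight.*

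Each failure occurs at a fixed distribution that does not depend on $n$. Part (iii) is a Cox model counterpart of the phenomenon in Robins and Ritov (1997). We prepare the proof with three lemmas.

### 5.1. The information for a binary covariate

Suppose that $0<Q(X=1)<1$, that $\lambda$ is bounded above and away from zero, and that the censoring hazards $\gamma_0,\gamma_1$ are bounded. Put $\lambda_x=\lambda e^{\theta x}$, $s_x(t)=Q(Y>t,X=x)$ and
$$p=\frac{s_1}{s_0+s_1},\qquad H=\frac{s_0s_1}{s_0+s_1},\qquad\frac1\kappa=\frac{1-p}{\lambda_1}+\frac p{\lambda_0},$$
$$c_1=\Big(\frac1{\pi(\cdot,1)}-1\Big)\kappa H,\qquad c_0=\Big(\frac1{\pi(\cdot,0)}-1\Big)\frac{\gamma_0s_0\gamma_1s_1}{\gamma_0s_0+\gamma_1s_1}.$$

**LEMMA 5.1.** *We have $I(\pi)=\max_v\{2\int_0^\infty v'H\,dt-\mathcal N(v)\}$, where*
$$\mathcal N(v)=\int_0^\infty\Big\{\frac H\kappa(v')^2+c_1\Big(\frac{v'}\kappa-v\Big)^2+c_0v^2\Big\}dt.\tag{5.1}$$
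*The maximum is over locally absolutely continuous $v$ with $v(0)=0$ and $\mathcal N(v)<\infty$.*

PROOF. The constraint defining $\mathcal U$ is $\sum_xu(t,x)\lambda_xs_x=0$. Its solutions have the form $u(t,x)=(x-p)v'/\lambda_x$. For $\zeta=\mathbf Du$ we obtain
$$E\zeta^2=\int\frac H\kappa(v')^2,\qquad E(\zeta\dot l)=\int v'H,\qquad\zeta(\cdot,\delta,1)-\zeta(\cdot,\delta,0)=\delta\frac{v'}\kappa-v.$$
Substitute these in (2.4), noting that $\kappa H=\lambda_0s_0\lambda_1s_1/(\lambda_0s_0+\lambda_1s_1)$. □

### 5.2. From pointwise to locally uniform bounds

Consider observations $(Y,J,X)$, where $J\in\{1,\dots,k\}$ is the cause of exit and $P(X=1)=h$. Given $X=x$, cause 1 has hazard $\lambda e^{\theta x}$ and cause $j\ge2$ has hazard $\gamma_{jx}$. Write
$$(\lambda,\gamma_{20},\gamma_{21},\dots,\gamma_{k0},\gamma_{k1})(t)=a^*(t)+a(t).$$
Here $a^*$ is fixed, bounded and nonnegative, and its first coordinate is a positive constant.

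Let $\mathcal S\subset[0,\infty)^{2k-1}$ be a compact set that contains the vertices of a full-dimensional simplex, and let $b^*$ be the center of that simplex. Let $\mathcal F$ consist of all $\chi=(\theta,h,a)$ with $(\theta,h)$ in a fixed bounded open rectangle and $a$ measurable and $\mathcal S$-valued. For $\chi\in\mathcal F$ put
$$\chi_\varepsilon=(\theta,h,(1-\varepsilon)a+\varepsilon b^*).$$
This point usually lies outside $\mathcal F$.

**LEMMA 5.2.** *Let $T_n$ be possibly randomized estimators based on $n$ copies of $(Y,J,X)$. Suppose $\mathcal F$ is a countable union of sets $\mathcal F_i$, and that on $\mathcal F_i$, for both signs,*
$$P\{\pm r_n(T_n-\theta)>M_i\}\le\beta_i\qquad\text{for all }n\ge N_i.\tag{5.2}$$
*Then there are $i$ and $\chi\in\mathcal F_i$ such that, for every sufficiently small $\varepsilon>0$, (5.2) holds throughout a supremum-norm neighborhood of $\chi_\varepsilon$.*

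PROOF. Give $a$ the metric of $L_1(e^{-t}dt)$. Then $\mathcal F$ is completely metrizable. By Baire's theorem, the closure of some $\mathcal F_i$ contains a ball centered at a point $\chi=(\theta,h,a)\in\mathcal F_i$.

The law of the data is continuous on $\mathcal F$ in total variation, by Scheffé's lemma along almost everywhere convergent subsequences. The probabilities in (5.2) are therefore lower semicontinuous, and (5.2) holds on the whole ball.

Any point close enough to $\chi_\varepsilon$ in supremum norm has the form $(\tilde\theta,\tilde h,\tilde a)$, where $\tilde a=(1-\varepsilon)a+\varepsilon b$ and $b(t)$ lies in the simplex. Define $\Psi(t,e)\in\mathcal S$ for $0<e<1$ as follows. For $e>\varepsilon$ it equals $a(t)$. On $(0,\varepsilon]$ it equals the successive vertices of the simplex, on intervals whose lengths are proportional to the barycentric coordinates of $b(t)$. For independent uniform variables $e_0,e_1,\dots$, put
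$$a_\ell(t)=\Psi(t,e_{\lfloor\ell t\rfloor}).$$
Then $Ea_\ell(t)=\tilde a(t)$. As $\ell\to\infty$, Chebyshev's inequality gives $\int_0^ta_\ell\to\int_0^t\tilde a$ in probability. It also shows that the distance from $a_\ell$ to $a$ is at most $\varepsilon\operatorname{diam}\mathcal S+o_P(1)$. So for small $\varepsilon$ and a small neighborhood, $(\tilde\theta,\tilde h,a_\ell)$ lies in the ball with probability tending to one.

Fix $n$ and distinct times $y_1,\dots,y_n$. The joint density is a product of factors not involving $a_\ell$, exponentials of integrated hazards, and one hazard evaluated at each $y_i$. For large $\ell$ the last factors are independent and have the means given by $\tilde a$. Hence the expected joint density converges to the joint density under $(\tilde\theta,\tilde h,\tilde a)$. By Scheffé's lemma the convergence holds in total variation, and (5.2) passes to the limit. □

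**LEMMA 5.3.** *In Lemma 5.2, let $k=2$ with cause 2 being censoring, and let $r_n=\sqrt n$. If $T_n$ uses only the data from a known design $\pi$, then for all small $\varepsilon$,*
$$\beta_i\ge\Phi\big(-M_i\sqrt{I(\pi;\chi_\varepsilon)}\big),$$
*where $\Phi$ is the standard normal distribution function.*

PROOF. At $\chi_\varepsilon$ all hazards are bounded above and away from zero. The scores of bounded perturbations of $h$ and the hazards span a dense subspace of $\dot{\mathcal Q}_\eta$ (NEW, Section 3.1). By (2.3), there is a line through $\chi_\varepsilon$ in a bounded direction, with unit speed in $\theta$, whose observed Fisher information $\mathcal I$ is arbitrarily close to $I(\pi;\chi_\varepsilon)$.

On this line, test $0$ against $t/\sqrt n$ with $t>2M_i$, rejecting if $\sqrt n(T_n-\theta)>t/2$. By Lemma 5.2, both error probabilities are eventually at most $\beta_i$. By local asymptotic normality and the Neyman–Pearson lemma, their sum is at least $2\Phi(-t\sqrt{\mathcal I}/2)-o(1)$. Let $t\downarrow2M_i$ and $\mathcal I\to I(\pi;\chi_\varepsilon)$. □

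### 5.3. Proof of Theorem 5.1

Throughout, $1/4<h<3/4$ and $\mathcal S_0=\{(a_1,a_2,a_3)\in[0,1]^3:a_2a_3=0\}$.

PROOF OF (i). Let $\pi(y,\delta)=1$ if $\delta=0$ and $\lfloor y\rfloor$ is odd, and let $\pi(y,\delta)=e^{-2y}$ otherwise. We may assume $\alpha\ge1$. Take $k=2$ and
$$a^*=(\alpha,\gamma^*,\gamma^*),\qquad\gamma^*(t)=(2\alpha+2)1(\lfloor t\rfloor\text{ odd}),\qquad\mathcal S=\tau\mathcal S_0,\qquad|\theta|<\tau.$$
Put $K(t)=\int_0^t\kappa$. Uniformly over all the points $\chi$ and $\chi_\varepsilon$,
$$\kappa=\alpha+O(\tau),\qquad\log s_x(t)=-(2\alpha+1)t+O(1+\tau t).$$
So we can fix $\tau>0$ small enough that $E\pi^{-\alpha}<\infty$ and, for positive constants $c$ and $C$,
$$ce^{-3t/2}\le He^{2K}\le Ce^{-t/2}.\tag{5.3}$$
We claim that
$$\limsup_{\varepsilon\downarrow0}I(\pi;\chi_\varepsilon)<I(\pi;\chi)\qquad\text{for every }\chi\in\mathcal F.\tag{5.4}$$
This implies in particular that $I(\pi;\chi)>0$.

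*Step 1: a boundary value at infinity.* Write $v=Be^K$ in (5.1). The middle term of the integrand becomes
$$(e^{2t}-1)\kappa^{-1}He^{2K}(B')^2\ge ce^{t/2}(B')^2\qquad(t\ge1).\tag{5.5}$$
If $\mathcal N(v)<\infty$, Cauchy–Schwarz shows that $B(\infty)$ exists and
$$|B(t)-B(\infty)|^2\le C\mathcal N(v)e^{-t/2}\qquad(t\ge1).\tag{5.6}$$
At $\chi$ we have $c_0\equiv0$. At $\chi_\varepsilon$ we have $c_0e^{2K}\ge c\varepsilon e^{t/2}$ whenever $t\ge2$ and $\lfloor t\rfloor$ is even. Hence every admissible $v$ at $\chi_\varepsilon$ has $B(\infty)=0$.

*Step 2: passage to the limit.* Let $v_\varepsilon$ be the maximizer at $\chi_\varepsilon$. Then $\mathcal N_\varepsilon(v_\varepsilon)=I(\pi;\chi_\varepsilon)\le1$. Take a sequence realizing the limit superior in (5.4). Along a subsequence, $v_\varepsilon\to v$ locally uniformly and $v_\varepsilon'\to v'$ weakly in $L_2$ on bounded intervals. By (5.6), the limit has $B(\infty)=0$.

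The functions $H_\varepsilon$ and $\kappa_\varepsilon$ converge locally uniformly, so $\mathcal N(v)\le\liminf\mathcal N_\varepsilon(v_\varepsilon)$. Also $\int v_\varepsilon'H_\varepsilon\to\int v'H$, since the tails beyond $t$ are at most $(\int_t^\infty\kappa_\varepsilon H_\varepsilon)^{1/2}$. The left side of (5.4) is therefore at most $2\int v'H-\mathcal N(v)$. It remains to show that this $v$ is not a maximizer at $\chi$.

*Step 3: a maximizer at $\chi$ cannot have $B(\infty)=0$.* Suppose that it does. By Fubini's theorem, $\int v'H=\int v(-H')$, and $-H'>0$ almost everywhere. Since $\mathcal N(|v|)=\mathcal N(v)$, we must have $v\ge0$. Moreover, $v$ cannot vanish on an interval, because a small positive bump there would increase the objective. So there are arbitrarily large $t_0$ with $\beta:=B(t_0)>0$.

Replace $B$ by $B\vee\beta$ on $[t_0,\infty)$. The linear term does not decrease. The change affects only $E=\{t>t_0:B(t)<\beta\}$, where the new function is $\beta e^K$. By (5.3), the first term of $\mathcal N$ increases by at most $C\beta^2e^{-t_0/2}$. The middle term becomes zero on $E$. Since $\int_EB'=-\beta$, (5.5) and Cauchy–Schwarz show that it decreases by at least $c\beta^2e^{t_0/2}$. For large $t_0$ the objective increases, a contradiction. This proves (5.4).

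*Step 4: conclusion.* Suppose $\sqrt n(T_n-\theta)\to_dN(0,1/I(\pi;\chi))$ for every $\chi\in\mathcal F$. For each $\chi$, choose a rational $q$ strictly between the two sides of (5.4). Then (5.2) holds at $\chi$ with $M_i=1$, $\beta_i=\Phi(-\sqrt q)$ and some $N_i$. Group the points of $\mathcal F$ according to $q$ and this threshold $N_i$. Lemma 5.3 gives a point $\chi$ with $I(\pi;\chi_\varepsilon)\ge q$ for all small $\varepsilon$, contrary to the choice of its $q$. □

PROOF OF (ii). Let $t_1,t_2,\dots$ list the positive rationals. Put $\pi(y,1)=1$ and
$$\frac1{\pi(y,0)}=1+\sum_j\frac{2^{-j}}{|y-t_j|}.$$
For $0<\alpha<1$, the $\alpha$th power of the right side is at most $1+\sum_j2^{-j\alpha}|y-t_j|^{-\alpha}$, which is integrable against $e^{-cy}dy$ for every $c>0$. The series therefore diverges only on a null set, where we put $\pi=1$.

Take $k=2$, $a^*=(1,0,0)$, $\mathcal S=\mathcal S_0$ and $|\theta|<1$. The density of $Y$ is at most $Ce^{-cy}$, so the moment condition holds. On $\mathcal F$ we have $c_0=c_1=0$, and hence $I(\pi)=I_0$.

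At $\chi_\varepsilon$, the function $c_0$ is not integrable on any interval. Since $v$ is continuous, $\mathcal N(v)<\infty$ forces $v=0$. Thus $I(\pi;\chi_\varepsilon)=0$.

If $\sqrt n(T_n-\theta)$ were tight throughout $\mathcal F$, then (5.2) would hold on a countable cover with $M_i=i$ and $\beta_i=1/4$. Lemma 5.3 would give $1/4\ge\Phi(0)$, which is false. □

PROOF OF (iii). Take $k=3$. Cause 2 means censored and sampled, and cause 3 means censored and not sampled. Thus $X$ is observed exactly when $J\le2$. Let $a^*=(1,0,0,0,0)$, $|\theta|<1$ and
$$\mathcal S=\big\{(a,\,q\gamma_0,\,q\gamma_1,\,(1-q)\gamma_0,\,(1-q)\gamma_1):a,\gamma_0,\gamma_1\in[0,1],\ q\in[\tfrac12,1]\big\}.$$
This set contains $0$ and spans $\mathbb R^5$, so it contains the vertices of a full-dimensional simplex. Every point of $\mathcal F$ is a Cox distribution with a design satisfying $\pi(\cdot,1)=1$ and $\pi(\cdot,0)\ge1/2$.

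Suppose $r_n(T_n-\theta)$ is tight throughout $\mathcal F$. By Lemma 5.2, (5.2) holds with $\beta_i=1/4$ in a neighborhood of some $\chi_\varepsilon$. We construct two points of this neighborhood that have the same observed law.

Compute $s_x$ and $p$ at $\chi_\varepsilon$. For small $u>0$ put $g=1-p+pe^{-u}$, and make three changes:

- Replace $s_x$ by $s_xe^{-ux}/g$. This preserves $s_0+s_1$ and changes $h$ by $O(u)$.
- Multiply the hazards of causes 1 and 2 by $ge^{ux}$. This turns $(\theta,\lambda)$ into $(\theta+u,g\lambda)$.
- Adjust the hazard of cause 3 so that each total hazard increases by $g'/g$, as the new $s_x$ require.

Since $p'$ is bounded, all hazards change by $O(u)$ uniformly in $t$. The new point therefore lies in the neighborhood. The subdensities of $(Y,J,X)$ for $J\le2$ are unchanged, and so is the law of $Y$. Hence the observed law is unchanged.

Under this common law, the events $\{T_n>\theta+M_i/r_n\}$ and $\{T_n<\theta+u-M_i/r_n\}$ each have probability at most $1/4$ for large $n$. They cover the sample space once $r_nu>2M_i$, a contradiction. □

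## 6. Conclusions and further problems

The information bound of NEW is attained throughout their model, and the censoring hazard never has to be estimated. The optimized bound is attained as well, and no sequential scheme improves on it. For a fixed design, the assumptions that $\pi$ is known and bounded away from zero cannot be dropped. Theorem 4.1 nevertheless needs no lower bound on the optimal design, because the pilot determines how small the sampling probabilities may safely be.

*Further problems.*

1. *Finite samples.* The results are asymptotic and give no guidance on choosing $m$ or the functions $f_j$ and $\psi_j$ for a cohort of given size.
2. *Individual designs.* Theorem 5.1 excludes each fixed moment condition on $1/\pi$ as a general substitute for a lower bound. It does not say which particular designs with $\inf\pi=0$ admit an everywhere efficient estimator, and it does not treat conditions such as exponential moments.
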